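\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vG}{\mathbf{G}}
\newcommand{\va}{\boldsymbol{\alpha}}
\newcommand{\vr}{\boldsymbol{\rho}}

\begin{document}

\title{A hierarchy of summability in de Branges--Rovnyak spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for each $d\ge1$, there is a de Branges--Rovnyak space in which the Taylor series of any $d$ functions can be summed in norm by a common summability method, while those of a certain $d+1$ functions cannot. There is also a space in which every countable family can be summed by a common method, although no method sums every function. Thus summability can fail even when each function lies in the closed span of its Taylor partial sums.

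For a family of symbols with real zeros, we give necessary and sufficient conditions both for the span property and for the existence of a convergent method.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bD$ be the open unit disk and $\bT$ its boundary. For $f$ holomorphic on $\bD$, we write $\hat f(k)$ for its Taylor coefficients and $s_n[f]$ for its Taylor partial sums. If $b$ is a non-extreme point of the unit ball of $H^\infty$, then polynomials are dense in the de Branges--Rovnyak space $\cH(b)$, and it is natural to seek approximants to $f$ among the means of the $s_n[f]$. As in \cite{Ra}, a \emph{summability method} is any complex matrix $A=(A_{nk})$. We say that $A$ \emph{sums} $f$ if each series $\sum_kA_{nk}s_k[f]$ converges in norm and its sum tends to $f$ in norm as $n\to\infty$. The Abel, Borel and logarithmic methods are covered by letting their parameter run through a sequence.

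In some spaces a classical method works. Sarason \cite{Sa97} showed that dilations are contractive, and hence converge, in $\cH(b_0)$, where
\[
b_0(z):=\frac{\tau z}{1-\tau^2z},\qquad \tau:=\frac{\sqrt5-1}{2}.
\]
However, El-Fallah, Fricain, Kellay, Mashreghi and Ransford \cite{EFKMR} showed that they may diverge once $b_0$ is multiplied by a Blaschke product with real zeros. Mashreghi and Ransford \cite{MR} then asked whether every non-extreme $\cH(b)$ admits some method that sums all its functions. Mashreghi, Paris\'e and Ransford \cite{MPR} ruled out the logarithmic, generalized Abel and Borel methods. They also proposed a way to rule out all methods at once, namely to find a function outside the closed linear span of its own partial sums. Ransford \cite{Ra} has recently constructed such a function.

This leaves open whether the existence of such a function is the only obstruction. To lie in the closed span of its partial sums, $f$ need only be summed by some method, which may depend on $f$. Our main results show that there is an infinite hierarchy of further obstructions.

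\begin{theorem}\label{T:finite}
For each integer $d\ge1$, there is a non-extreme $b$ such that:
\begin{enumerate}[\rm(i)]
\item any $d$ functions in $\cH(b)$ are summed by a common summability method;
\item there are $d+1$ functions in $\cH(b)$ that no method sums simultaneously.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:infinite}
There is a non-extreme $b$ such that every countable subset of $\cH(b)$ is summed by a common summability method, but no method sums every function in $\cH(b)$.
\end{theorem}

Ransford's theorem is the case $d=0$. Together with it, these results show that de Branges--Rovnyak spaces realize every possibility for the number of functions that can always be summed together. In all the spaces of Theorems~\ref{T:finite} and \ref{T:infinite}, the monomials are bounded in norm. The two theorems are proved in \S\S\ref{S:construct}--\ref{S:negative}.

The first levels of the hierarchy already occur for symbols of the kind used in \cite{EFKMR,MPR}, and there they can be located exactly.

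\begin{theorem}\label{T:real}
Let $b=b_0B$, where $B$ is the Blaschke product with zeros $1-\delta_n$, and where $0<\delta_{n+1}\le\delta_n^2<1$ and $\delta_1>0$. Put $\lambda_n:=(\delta_{n+1}/\delta_n^3)^{1/2}$.
\begin{enumerate}[\rm(i)]
\item Every $f\in\cH(b)$ lies in the closed span of its partial sums if and only if $\sum_n\lambda_n^{-2/5}=\infty$.
\item Some method sums every $f\in\cH(b)$ if and only if $\sum_n\lambda_n^{-1}(\log1/\delta_n)^{-3/2}=\infty$. If this series converges, then there are two functions that no method sums simultaneously.
\end{enumerate}
\end{theorem}

For example, let the zeros be $1-2^{-\kappa^n}$ with $\kappa\ge2$. If $\kappa>3$, then one method sums every function. If $\kappa<3$, then some function is summed by no method. If $\kappa=3$, then each function can be summed, but some pair cannot. Theorem~\ref{T:real} is proved in \S\ref{S:real}.

For abstract biorthogonal systems, the gap between approximating the identity at one vector and at all vectors goes back to an example of Larson and Wogen \cite{LW}. It was analysed further in \cite{AS,KLP}, where systems are found that allow approximation at one vector but not at two. The use of telescoping trace-class obstructions comes from that circle of ideas. The use of Cauchy kernels at the zeros of $b$ comes from \cite{EFKMR}.

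The main new step is the proof of Theorem~\ref{T:finite}(i). We show that an obstruction to summing $r$ functions produces, at high frequencies, square matrices of rank at most $r$ that are almost triangular and have an almost constant, non-zero diagonal. The spacing of the zeros of $b$ determines how large these matrices can be.

\section{Summability methods for families of functions}

In this section $H$ is a Hilbert space of holomorphic functions on $\bD$ that contains the polynomials and on which the maps $f\mapsto\hat f(k)$ are continuous.

\begin{lemma}\label{L:HB}
The functions $f_1,\dots,f_r\in H$ are summed by a common method if and only if, for all $\ell_1,\dots,\ell_r\in H^*$,
\[
\sum_{i}\hat f_i(k)\ell_i(z^k)=0\quad(k\ge0)\qquad\Longrightarrow\qquad\sum_i\ell_i(f_i)=0.
\]
If every finite subset of $H$ is summed by a common method, then so is every countable subset.
\end{lemma}

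\begin{proof}
A common method exists exactly when $(f_1,\dots,f_r)$ lies in the closed span in $H^r$ of the vectors $(s_k[f_1],\dots,s_k[f_r])$. The first statement is therefore the Hahn--Banach theorem. For the second, let the $n$-th row of the matrix be a finitely supported sequence that approximates the first $n$ functions to within $1/n$.
\end{proof}

\begin{lemma}\label{L:trace}
Let $f_n\in H$ and $\ell_n\in H^*$ satisfy $\sum_n\|f_n\|\|\ell_n\|<\infty$. Suppose that $\sum_n\hat f_n(k)\ell_n(z^k)=0$ for all $k$, and that $\sum_n\ell_n(f_n)\ne0$. Then no method sums every function in $H$.
\end{lemma}

\begin{proof}
For a bounded operator $T$ on $H$, put $\Gamma(T):=\sum_n\ell_n(Tf_n)$. If $T_j\to T$ pointwise, then $T$ is bounded and $\Gamma(T_j)\to\Gamma(T)$, by the Banach--Steinhaus theorem and dominated convergence. By hypothesis $\Gamma(s_k)=0$ for all $k$. If $A$ summed every function, then we would get $\Gamma(\sum_kA_{nk}s_k)=0$ for each $n$, and hence $\Gamma(I)=0$, a contradiction.
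\end{proof}

\section{Background on de Branges--Rovnyak spaces}

Let $P_+$ be the orthogonal projection of $L^2(\bT)$ onto $H^2$, let $T_uf:=P_+(uf)$, and let $k_w(z):=1/(1-\overline wz)$. If $b$ is non-extreme, then there is a unique outer function $a$ with $a(0)>0$ and $|a|^2+|b|^2=1$ a.e.\ on $\bT$. Every function $\phi$ in the Smirnov class equals $b/a$ for some non-extreme $b$: take $|a|^2=1/(1+|\phi|^2)$ and $b=a\phi$. For $b_0$ we have $\phi=z/(1-z)$.

\begin{theorem}[{\cite[\S IV-1]{Sa94}}]\label{T:plus}
Let $b$ be non-extreme. A function $f\in H^2$ belongs to $\cH(b)$ if and only if $T_{\overline b}f=T_{\overline a}f^+$ for some $f^+\in H^2$. In this case $f^+$ is unique and $\|f\|_b^2=\|f\|_2^2+\|f^+\|_2^2$.
\end{theorem}

Let $(w_n)$ be a sequence in $\bD$ with $1-|w_{n+1}|\le c(1-|w_n|)$ for some $c<1$, and let $B$ be its Blaschke product. By \cite[Theorems 9.1 and 9.2]{Du}, the map $u\mapsto((1-|w_n|)^{1/2}u(w_n))$ is bounded from $H^2$ onto $\ell^2$. Equivalently, the normalized kernels $k_{w_n}$ form a Riesz basis of $\ker T_{\overline B}$.

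\begin{lemma}\label{L:structure}
Let $B$ be as above, let $\psi\in H^\infty$ be outer, and suppose that $b/a=B/\psi$.
\begin{enumerate}[\rm(i)]
\item The space $\cH(b)$ consists of the functions
\[
f=\sum_n\alpha_nk_{w_n}+T_{\overline\psi}h,\qquad\text{where}\quad M:=\sum_n\frac{|\alpha_n|^2}{1-|w_n|}+\|h\|_2^2<\infty,
\]
and $\|f\|_b^2\le CM$.
\item The bounded functionals on $\cH(b)$ are the maps
\[
\ell_g(f):=\sum_n\alpha_n\overline{g(w_n)}+\langle h,\psi g\rangle_2,
\]
where $g$ is holomorphic on $\bD$ and
\[
\|g\|_*^2:=\|\psi g\|_2^2+\sum_n(1-|w_n|)|g(w_n)|^2<\infty.
\]
Moreover $\|\ell_g\|\le C\|g\|_*$ and $\ell_g(z^k)=\overline{\hat g(k)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The outer function $a/\psi$ has modulus $(1+|\psi|^2)^{-1/2}$ on $\bT$, so it is invertible in $H^\infty$. The equation defining $f^+$ is thus equivalent to $T_{\overline B}f=T_{\overline\psi}f^+$. It follows that $f^+=0$ for $f\in\ker T_{\overline B}$, and that $(T_{\overline\psi}h)^+=T_{\overline B}h$. Conversely, if $f\in\cH(b)$, then $f-T_{\overline\psi}(Bf^+)\in\ker T_{\overline B}$. This proves (i).

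By Theorem~\ref{T:plus}, the bounded functionals are the maps $f\mapsto\langle f,u\rangle_2+\langle f^+,v\rangle_2$ with $u,v\in H^2$. By the formulas just obtained, such a map equals $\ell_g$ with $g=u+Bv/\psi$, and $\|g\|_*<\infty$. Conversely, if $\|g\|_*<\infty$, choose $u$ with $u(w_n)=g(w_n)$ for all $n$ and $\|u\|_2\le C\|g\|_*$. Then $\psi(g-u)=Bv$ with $\|v\|_2\le C\|g\|_*$. Finally, $z^k=T_{\overline\psi}h$ for some polynomial $h$, and then $\langle h,\psi g\rangle_2=\overline{\hat g(k)}$.
\end{proof}

\section{Construction of the spaces}\label{S:construct}

Fix $d\in\{1,2,\dots\}\cup\{\infty\}$. The value $d=\infty$ corresponds to Theorem~\ref{T:infinite}. Constants $C,c>0$ may depend on $d$ and on the functions under consideration, but not on the indices. For $n\ge1$, put
\[
q_n:=\begin{cases}16\,n^{1/(d+3/4)},&d<\infty,\\ 16\,e^{\sqrt{\log n}},&d=\infty,\end{cases}
\qquad \delta_n:=\frac1{q_1\cdots q_n},\qquad L_n:=\log(n+2),
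\]
\[
\beta_n:=n^{1/2}q_n^{1/4}L_n,\qquad\theta_n:=4^{-n},\qquad w_n:=e^{-\delta_n+i\theta_n}.
\]
Note that $q_n$ grows faster than any power of $L_n$, that $\delta_n$ decays faster than any exponential, and that $\log(1/\delta_n)\le CnL_n$.

We identify $\bT$ with $(-\pi,\pi]$. Define a weight by $W(\theta):=1$ for $|\theta|>1/2$, and
\[
W(\theta):=\beta_n^2\min\Bigl\{\beta_n^2,\ \max\Bigl\{1,\Bigl(\frac{8^{-n}}{|\theta-\theta_n|}\Bigr)^{1/2}\Bigr\}\Bigr\}\qquad(\theta_n/2<|\theta|\le2\theta_n).
\]
We call the last set the \emph{$n$-th shell}. On it, $W=\beta_n^2$ when $|\theta-\theta_n|\ge8^{-n}$, and $W=\beta_n^4$ when $|\theta-\theta_n|\le8^{-n}\beta_n^{-4}$. Clearly $W\ge1$ and $W\in L^1$.

\begin{lemma}
The weight $W$ satisfies Muckenhoupt's condition $A_2$.
\end{lemma}

\begin{proof}
It suffices to show that the mean of $W$ on an arc $I$ is at most $C\inf_IW$. If $|I|\le\operatorname{dist}(I,0)/10$, then on $I$ the weight is comparable to a multiple of $|\theta-\theta_n|^{-1/2}$, truncated above and below, and such weights have the required property uniformly. Otherwise choose $n$ with $4^{-n}\asymp|I|$. Then $W\ge c\beta_n^2$ on $I$, and $\int_IW\le C\sum_{m\ge n}4^{-m}\beta_m^2\le C|I|\beta_n^2$.
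\end{proof}

Let $B$ be the Blaschke product with zeros $w_n$, let $\psi$ be outer with $|\psi|^2=1/W$, and define $b$ by $b/a=B/\psi$. Write $\|\cdot\|_W$ and $\|\cdot\|_{1/W}$ for the norms of $L^2(W)$ and $L^2(1/W)$.

Since $P_+$ is bounded on $L^2(W)$ \cite{HMW}, we have $T_{\overline\psi}H^2\subset H^2\cap L^2(W)$. Conversely, each $\rho\in H^2\cap L^2(W)$ equals $T_{\overline\psi}P_+(\rho/\overline\psi)$, so
\begin{equation}\label{E:tame}
\|\rho\|_b\le C\|\rho\|_W.
\end{equation}
In particular $\sup_n\|z^n\|_b<\infty$. The functions $g$ of Lemma~\ref{L:structure} belong to $H^1$, and $\|\psi g\|_2=\|g\|_{1/W}$.

Fix a smooth even function $\chi:\mathbb R\to[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Let $K_n:=L_n^2/\delta_n$, let $V_n$ be the Fourier multiplier with symbol $\chi(k/K_n)$, and let $\Delta_n:=V_n-V_{n-1}$. Here $V_0:=0$ and $K_0:=0$. The kernels of the finite sums $\sum\pm\Delta_n$ satisfy the Calder\'on--Zygmund estimates uniformly, so these operators are uniformly bounded on $L^2(W)$ and on $L^2(1/W)$ \cite{CF}. Averaging over the signs, and using the density of trigonometric polynomials, we obtain
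\begin{equation}\label{E:LP}
\sum_n\|\Delta_nu\|_W^2\le C\|u\|_W^2,\qquad\|V_nu-u\|_W\to0\qquad(u\in L^2(W)),
\end{equation}
and likewise for $1/W$.

\begin{lemma}\label{L:est}
\begin{enumerate}[\rm(i)]
\item If $P$ is a polynomial of degree at most $2K_j$, then $\|P\|_2\le CL_j^C\beta_j^2\|P\|_{1/W}$.
\item Let $j\ge2$, and let $\omega$ be a smooth function supported in $[1/(2\delta_{j-1}),4K_j]$, with $|\omega^{(p)}|\le C_p\delta_{j-1}^p$ for all $p\ge0$. Then
\[
\Bigl|\sum_k\omega(k)t^ke^{ik\theta}\Bigr|\le C\delta_j^{10}\qquad(0\le t\le1,\ 10^{-j}\le|\theta|\le\pi).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may suppose that $j$ is large.

(i) The arc $|\theta|\le\delta_j^2$ contributes at most $\delta_j^2(2K_j+1)\|P\|_2^2\le\frac12\|P\|_2^2$ to $\|P\|_2^2$. Its complement meets only shells of index at most $CjL_j$, so $W\le CL_j^C\beta_j^4$ there.

(ii) The $p$-th derivative of $x\mapsto t^x$ is at most $C_px^{-p}$ in modulus, so $\omega(x)t^x$ satisfies bounds of the same form as $\omega$. Summing by parts $p$ times gives the bound $C_pK_j(10^j\delta_{j-1})^p$. Since $10^j\delta_{j-1}\le C\delta_j^{1/2}$, it remains to take $p$ large.
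\end{proof}

\section{Summability of $d$ functions}\label{S:positive}

In view of Lemma~\ref{L:HB}, the next result proves Theorem~\ref{T:finite}(i) and the first half of Theorem~\ref{T:infinite}.

\begin{theorem}\label{T:positive}
Let $r$ be an integer with $1\le r\le d$. Let $f_1,\dots,f_r\in\cH(b)$, let $\|g_1\|_*,\dots,\|g_r\|_*<\infty$, and suppose that $\sum_i\hat f_i(k)\overline{\hat g_i(k)}=0$ for all $k$. Then $\Lambda:=\sum_i\ell_{g_i}(f_i)=0$.
\end{theorem}

\begin{proof}
We use $\bC^r$-valued functions $\vf$ and $\vg$, and write $(\cdot,\cdot)$ for the inner product of $\bC^r$. By Lemma~\ref{L:structure}, $\vf=\sum_l\va_lk_{w_l}+\vr$, where the components of $\vr$ lie in $H^2\cap L^2(W)$. Put
\[
\vc_l:=\delta_l^{-1/2}\va_l,\qquad\vg_m:=\Delta_m\vg,\qquad\gamma_m:=\|\vg_m\|_{1/W}.
\]
The polynomial $\vg_m$ has spectrum in $[K_{m-1},2K_m]$. By \eqref{E:LP}, the sequence $E_l:=|\vc_l|^2+\gamma_l^2+\|\Delta_l\vr\|_W^2$ is summable.

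\emph{Step 1: pointwise estimates.} Lemma~\ref{L:est}(i) and the Cauchy--Schwarz inequality give
\begin{equation}\label{E:p1}
|\vg_m(z)|\le CL_m^C\beta_m^2\gamma_m\delta_m^{-1/2}|z|^{K_{m-1}}\qquad(|z|\le1).
\end{equation}
If $l<m$, then $x:=\delta_l/\delta_{m-1}\ge1$, and so
\[
(\delta_l/\delta_m)^{1/2}|w_l|^{K_{m-1}}=q_m^{1/2}x^{1/2}e^{-xL_{m-1}^2}\le q_m^{1/2}e^{-L_{m-1}^2}.
\]
Consequently
\begin{equation}\label{E:p2}
\delta_l^{1/2}|\vg_m(z)|\le Cm^{-10}\qquad(l<m,\ |z|=|w_l|).
\end{equation}

Suppose next that $m\ge2$ and that $W\le C\beta_m^2$ within distance $10^{-m}$ of a point $y$. Then \eqref{E:p1} improves to
\begin{equation}\label{E:p3}
|\vg_m(te^{iy})|\le CL_m\beta_m\gamma_m\delta_m^{-1/2}\qquad(0\le t\le1).
\end{equation}
To see this, put $\omega(x):=\chi(x/2K_m)(1-\chi(2x/K_{m-1}))$ for $x>0$, so that $\omega=1$ on the spectrum of $\vg_m$. Then $\vg_m(te^{iy})$ is the convolution, at $y$, of $\vg_m$ with $\Omega(\theta):=\sum_{k>0}\omega(k)t^ke^{ik\theta}$. The points within $10^{-m}$ of $y$ contribute at most $C\beta_m\gamma_m\|\Omega\|_2\le C\beta_m\gamma_mK_m^{1/2}$. By Lemma~\ref{L:est}(ii), the others contribute at most $C\delta_m^{10}\|\vg_m\|_1\le C\delta_m^{10}\gamma_m$.

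\emph{Step 2: a matrix of rank at most $r$.} The sequence $n\mapsto\sum_l2^{-|l-n|}E_l$ is summable. Hence there are infinitely many $n$ for which
\begin{equation}\label{E:good}
E_l\le2^{|l-n|}/n\qquad(l\ge1).
\end{equation}
From now on, $n$ tends to infinity through such values. We write $q:=q_n$, and $x\preceq y$ means $x\le CL_n^Cy$. For $n\le i,j\le n+r$, define
\[
\vG_j:=\delta_{j+1}^{1/2}\,\vg_j(e^{i\theta_{j+1}}),\qquad X_{ij}:=(\vc_{i+1},\vG_j).
\]
Since these are inner products of vectors in $\bC^r$, the $(r+1)\times(r+1)$ matrix $(X_{ij})$ has determinant zero.

We have $\beta_j^2\preceq nq^{1/2}$, while $\gamma_j$ and $|\vc_{i+1}|$ are $\preceq n^{-1/2}$. So \eqref{E:p1} gives $|\vG_j|\preceq n^{1/2}$, and
\begin{equation}\label{E:all}
|X_{ij}|\preceq1.
\end{equation}
If $l\ge j+1$ and $k\le2K_j$, then $1-e^{-\delta_lk}\preceq1/q$. The argument that gave \eqref{E:p1} therefore also yields
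\begin{equation}\label{E:radial}
\bigl|\bigl(\vc_{i+1},\delta_{j+1}^{1/2}\vg_j(e^{-\delta_l+i\theta_{j+1}})\bigr)-X_{ij}\bigr|\preceq1/q\qquad(l\ge j+1).
\end{equation}

\emph{Step 3: the diagonal entries.} Multiply the identity $(\hat\vf(k),\hat\vg(k))=0$ by $\chi(k/K_j)$ and sum over $k$. As $V_j\vg=\sum_{m\le j}\vg_m$, we obtain
\begin{align*}
0={}&\sum_{l\le j}(\va_l,\vg(w_l))+\sum_i\ell_{g_i}(V_j\rho_i)\\
&-\sum_{l\le j<m}(\va_l,\vg_m(w_l))+\sum_{m\le j<l}(\va_l,\vg_m(w_l)).
\end{align*}
As $j\to\infty$, the first line tends to $\Lambda$, by \eqref{E:tame} and \eqref{E:LP}. The third sum tends to $0$, by \eqref{E:p2}. In the last sum, for $n\le j\le n+r$, estimates \eqref{E:p1} and \eqref{E:good} give
\[
|(\va_l,\vg_m(w_l))|\preceq|\vc_l|\,\gamma_m\beta_j^2\Bigl(\frac{\delta_l}{\delta_m}\Bigr)^{1/2}\preceq q^{1/2}\prod_{p=m+1}^l\Bigl(\frac2{q_p}\Bigr)^{1/2}.
\]
Unless $(m,l)=(j,j+1)$, the product includes the index $p=j+1$ and at least one of $j$ and $j+2$. Every factor is at most $8^{-1/2}$. These terms therefore add up to $\preceq q^{-1/2}$. The remaining term differs from $X_{jj}$ by $\preceq1/q$, by \eqref{E:radial}. Thus
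\begin{equation}\label{E:diag}
X_{jj}\to-\Lambda\qquad(n\le j\le n+r,\ n\to\infty).
\end{equation}

\emph{Step 4: the entries below the diagonal.} Let $i>j$, and put $\sigma:=\theta_{i+1}-\theta_{j+1}$. This time multiply $(\hat\vf(k),\hat\vg(k))=0$ by $e^{ik\sigma}$ and by the symbol of $\Delta_j$, and sum over $k$. With $\tilde\vr:=(\Delta_{j-1}+\Delta_j+\Delta_{j+1})\vr$, we obtain
\begin{equation}\label{E:cross}
\sum_l\bigl(\va_l,\vg_j(w_le^{-i\sigma})\bigr)+\int_{-\pi}^{\pi}\bigl(\tilde\vr(e^{i(\theta+\sigma)}),\vg_j(e^{i\theta})\bigr)\frac{d\theta}{2\pi}=0.
\end{equation}
We claim that everything except the term $l=i+1$ adds up to $\preceq\beta_n/n$.

The terms with $l<j$ contribute $O(n^{-9})$, by \eqref{E:p2}. For $l\ge j$ with $l\ne i+1$, the point $w_le^{-i\sigma}$ has argument $y=\theta_l+\theta_{j+1}-\theta_{i+1}$. There are three cases:
\begin{itemize}
\item if $l=j$, then $\frac{19}{16}\theta_j\le y\le\frac54\theta_j$;
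\item if $l=j+1$, then $\frac74\theta_{j+1}\le y\le2\theta_{j+1}$;
\item if $l\ge j+2$, then $\frac34\theta_{i+1}\le|y-\theta_{j+1}|\le\frac14\theta_{j+1}$.
\end{itemize}
In each case $y$ lies in shell $j$ or $j+1$, at distance at least $c4^{-j}$ from every $\theta_m$. So \eqref{E:p3} applies when $n$ is large, and these terms contribute
\[
\preceq\beta_j\gamma_j\sum_{l\ge j}|\vc_l|(\delta_l/\delta_j)^{1/2}\preceq\beta_n/n.
\]

For the integral, note that $|\sigma|\le\theta_{j+1}$. If $|\theta|>2\theta_j$, then $\theta$ and $\theta+\sigma$ lie in the same or adjacent shells (counting $|\theta|>1/2$ as one), so $W(\theta)\le C\beta_j^2W(\theta+\sigma)$. If $|\theta|\le2\theta_j$, then $W(\theta+\sigma)\ge\beta_{j-1}^2$. By Lemma~\ref{L:est}(i),
\[
\int_{-\pi}^\pi\frac{|\vg_j(e^{i\theta})|^2}{W(\theta+\sigma)}\,d\theta\le C\beta_j^2\gamma_j^2+C\beta_j^{-2}\|\vg_j\|_2^2\preceq\beta_n^2/n.
\]
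Since $\|\tilde\vr\|_W\preceq n^{-1/2}$, the Cauchy--Schwarz inequality completes the proof of the claim.

The term $l=i+1$ of \eqref{E:cross} is $(\delta_{i+1}/\delta_{j+1})^{1/2}$ times the inner product in \eqref{E:radial}. As $i-j\le r$, we deduce that
\[
|X_{ij}|\preceq q^{r/2}\beta_n/n+1/q\preceq q^{r/2+1/4}n^{-1/2}+1/q.
\]
If $d<\infty$, then $n\asymp q^{d+3/4}$ and $r\le d$. If $d=\infty$, then $n$ grows faster than any power of $q$. In both cases,
\begin{equation}\label{E:lower}
|X_{ij}|\preceq q^{-1/8}\qquad(i>j).
\end{equation}

\emph{Step 5: conclusion.} In the expansion of $\det(X_{ij})$, every term other than the diagonal one contains an entry with $i>j$. By \eqref{E:all} and \eqref{E:lower}, these terms are $\preceq q^{-1/8}$, so they tend to zero. Since the determinant vanishes, \eqref{E:diag} gives $(-\Lambda)^{r+1}=0$.
\end{proof}

\section{Failure of summability}\label{S:negative}

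We keep the space of \S\ref{S:construct}. By a \emph{packet of generation $m$ centred at $\varphi$} we mean a polynomial
\[
P(z)=\delta_m^{1/2}\sum_k\Psi(\delta_mk)e^{-ik\varphi}z^k,
\]
where $\Psi$ is smooth and supported in $[1,2]$. For the functions $\Psi$ that occur below, each derivative is bounded independently of $m$. Thus $\|P\|_2\le C$, and Lemma~\ref{L:est}(ii) gives
\begin{equation}\label{E:packet}
|P(te^{i\theta})|\le C\delta_m^{10}\qquad(0\le t\le1,\ \operatorname{dist}(\theta,\varphi)\ge10^{-m}).
\end{equation}
In this section all indices $n$ satisfy $n\ge n_1$, where $n_1$ is large. Constants do not depend on $n_1$.

\begin{lemma}\label{L:packets}
Let $P_n$ be a packet of generation $n-1$ or $n$, centred at $\varphi_n$.
\begin{enumerate}[\rm(i)]
\item If $\varphi_n=\theta_n$ for all $n$, then $\|\sum_nx_nP_n\|_{1/W}^2\le C\sum_n|x_n|^2\beta_n^{-4}$, and $|P_n(w_l)|\le C\delta_{n-1}^{10}$ for $l\ne n$.
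\item If $\frac98\theta_n\le\varphi_n\le2\theta_n$ for all $n$, then $\|\sum_nx_nP_n\|_{1/W}^2\le C\sum_n|x_n|^2\beta_n^{-2}$, and $|P_n(w_l)|\le C\delta_{n-1}^{10}$ for all $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
The arcs $U_n:=\{|\theta-\varphi_n|\le10^{1-n}\}$ are disjoint. In case (i), $W=\beta_n^4$ on $U_n$, and $U_n$ contains no $\theta_l$ with $l\ne n$. In case (ii), $W\ge\beta_{n-1}^2$ on $U_n$, and $U_n$ contains no $\theta_l$ at all. Now split $P_n$ into its parts on and off $U_n$. The first parts are orthogonal, and by \eqref{E:packet} the second parts are uniformly $O(\delta_{n-1}^{10})$.
\end{proof}

Fix a smooth function $\xi\ge0$, supported in $[1,2]$ and not identically zero. Let $u_n(k)$ be the multiple of $\xi(\delta_nk)$ for which $\sum_ku_n(k)=1$, and put $u_{n_1-1}:=0$. The supports $J_n$ of the $u_n$ are disjoint. Let
\[
c_n:=\frac1{n^{1/2}L_n},\qquad\alpha_n:=c_n\delta_n^{1/2},
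\]
so that $\sum_nc_n^2<\infty$. Define polynomials $g_n$ by
\[
\hat g_n(k):=\frac{u_{n-1}(k)-u_n(k)}{\alpha_nw_n^k}.
\]
Then $g_n(w_n)=0$ for $n>n_1$, while $\alpha_{n_1}g_{n_1}(w_{n_1})=-1$. Each $g_n$ is a combination of packets of generations $n-1$ and $n$, centred at $\theta_n$, with coefficients $O(q_n^{1/2}/c_n)$. The choice of $\beta_n$ gives
\begin{equation}\label{E:balance}
\frac{q_n^{1/2}}{c_n\beta_n^2}=c_n.
\end{equation}

\begin{proof}[Completion of the proof of Theorem~\ref{T:infinite}]
By Lemma~\ref{L:packets}(i) and \eqref{E:balance}, we have $\|g_n\|_*\le Cc_n$ for $n>n_1$. Put $f_n:=\alpha_nk_{w_n}$, so that $\|f_n\|_b\le Cc_n$. Then $\sum_n\|f_n\|_b\|\ell_{g_n}\|<\infty$, and
\[
\sum_n\hat f_n(k)\overline{\hat g_n(k)}=\sum_n(u_{n-1}(k)-u_n(k))=0,\qquad\sum_n\ell_{g_n}(f_n)=-1.
\]
By Lemma~\ref{L:trace}, no method sums every function.
\end{proof}

For finite $d$, we group these kernels into $d+1$ classes and correct for the interaction within each class.

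\begin{proof}[Completion of the proof of Theorem~\ref{T:finite}]
Let $d<\infty$. For an integer $\mu$, put
\[
F_\mu:=\sum_{n\equiv\mu\ (\mathrm{mod}\ d+1)}\alpha_nk_{w_n}.
\]
This defines $d+1$ functions in $\cH(b)$.

Let $\epsilon_n:=q_n^{-(d+1)/2}$. For $k\in J_n$ and $\mu\in\{n,n+1\}$, we have
\begin{equation}\label{E:F}
\frac{\hat F_\mu(k)}{\alpha_\mu\overline w_\mu^{\,k}}=1+\varepsilon_\mu(k)+O(\epsilon_n^2),\qquad
\varepsilon_\mu(k):=\frac{\alpha_{\mu+d+1}}{\alpha_\mu}\Bigl(\frac{\overline w_{\mu+d+1}}{\overline w_\mu}\Bigr)^k=O(\epsilon_n).
\end{equation}
Indeed, $1\le\delta_nk\le2$, so the kernels of index greater than $\mu+d+1$ contribute $O(\epsilon_n^2)$. Those of index less than $\mu$ have index $l<n$, hence $\delta_lk\ge\delta_l/\delta_n\ge q_n$, and they contribute $O(n^Ce^{-q_n/2})$.

For $k\in J_n$, let $R_n(k)$ be the left-hand side of \eqref{E:F} for $\mu=n+1$, divided by the same expression for $\mu=n$. Define polynomials $h_n$, and then functions $G_\mu$, by
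\[
\hat h_n(k):=-\frac{u_n(k)}{\alpha_nw_n^k}\bigl(\overline{R_n(k)}-1\bigr),\qquad
G_\mu:=\sum_{n\equiv\mu\ (\mathrm{mod}\ d+1)}(g_n+h_n).
\]
Only $G_n$ and $G_{n+1}$ have non-zero coefficients in $J_n$, and there
\[
\hat F_n(k)\overline{\hat G_n(k)}=-u_n(k)\frac{\hat F_{n+1}(k)}{\alpha_{n+1}\overline w_{n+1}^{\,k}}=-\hat F_{n+1}(k)\overline{\hat G_{n+1}(k)}.
\]
Hence $\sum_{\mu=0}^d\hat F_\mu(k)\overline{\hat G_\mu(k)}=0$ for all $k$.

We next check that $\|G_\mu\|_*<\infty$. By \eqref{E:F}, $R_n-1=\varepsilon_{n+1}-\varepsilon_n+O(\epsilon_n^2)$. So $h_n$ is a combination of two packets of generation $n$, with coefficients $O(\epsilon_n/c_n)$, plus a remainder with spectrum in $J_n$ and $H^2$-norm $O(\epsilon_n^2/c_n)$. The two packets are centred at the points
\[
\theta_n+\theta_\nu-\theta_{\nu+d+1}\in\bigl[\tfrac98\theta_n,\,2\theta_n\bigr]\qquad(\nu=n,\,n+1).
\]
Since $q_n^{d+3/4}\asymp n$, we have
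\[
\sum_n\Bigl(\frac{\epsilon_n}{c_n\beta_n}\Bigr)^2=\sum_nq_n^{-(d+3/2)}<\infty,\qquad
\sum_n\Bigl(\frac{\epsilon_n^2}{c_n}\Bigr)^2=\sum_nnL_n^2\,q_n^{-2(d+1)}<\infty.
\]
The second series shows that the remainders add up to a function in $H^2$. The first series, together with \eqref{E:balance} and Lemma~\ref{L:packets}, shows that the packets add up to a function in $L^2(1/W)$. Thus $\|G_\mu\|_{1/W}<\infty$. The pointwise bounds in Lemma~\ref{L:packets} and the $H^2$ bound for the remainders show, moreover, that
\[
\sum_l\delta_l\bigl|G_\mu(w_l)-\kappa_{\mu,l}\bigr|^2\le C,
\]
where $\kappa_{\mu,l}:=-1/\alpha_{n_1}$ if $l=n_1\equiv\mu$, and $\kappa_{\mu,l}:=0$ otherwise. Therefore $\|G_\mu\|_*<\infty$, and
\[
\sum_{\mu=0}^d\ell_{G_\mu}(F_\mu)=\sum_{n\ge n_1}\alpha_n\overline{G_n(w_n)}=-1+O\Bigl(\Bigl(\sum_{n\ge n_1}c_n^2\Bigr)^{1/2}\Bigr).
\]
This is non-zero if $n_1$ is large enough. By Lemma~\ref{L:HB}, no method sums all of $F_0,\dots,F_d$.
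\end{proof}

\section{Symbols with real zeros}\label{S:real}

We now prove Theorem~\ref{T:real}. The notation of \S\S\ref{S:construct}--\ref{S:negative} is no longer in force. Put $w_n:=1-\delta_n$, and
\[
L_n:=\log\frac1{\delta_n},\quad\Lambda_n:=\lambda_nL_n^{3/2},\quad\sigma_n:=\log\frac{w_{n+1}}{w_n},\quad N_n:=\lceil\delta_n^{-3/5}\rceil,\quad K_n:=\Bigl\lceil\frac{10L_n}{\delta_n}\Bigr\rceil.
\]
Then $L_n\ge c2^n$, $\lambda_n\le\delta_n^{-1/2}$ and $\sigma_n\sim\delta_n$. We consider only $n\ge n_1$, with $n_1$ large. In particular $2K_n+1<N_{n+1}$ and $w_{n+1}^{2K_n}\ge1/2$. Let $I_n:=[N_n,N_{n+1})$.

We apply Lemma~\ref{L:structure} to $zB$ and $\psi=1-z$. The space $\cD:=T_{\overline\psi}H^2$ consists of the $\rho$ with $\hat\rho(k)=h(k)-h(k+1)$ for some $h\in\ell^2$. Thus $h(k)=\sum_{j\ge k}\hat\rho(j)$, and we put $\|\rho\|_\cD:=\|h\|_{\ell^2}$. Let
\[
e_n:=\sum_{k\in I_{n-1}\cup I_n}w_n^kz^k.
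\]
Since $N_{n-1}^{3/2}\le C\delta_n^{-9/20}$ and $\delta_nN_{n+1}\ge\delta_n^{-1/5}$, we have $\delta_n^{1/2}\|k_{w_n}-e_n\|_\cD\le C\delta_n^{1/20}$. Also, each individual kernel lies in $\cD$. So Lemma~\ref{L:structure} takes the following form.
\begin{itemize}
\item The functions in $\cH(b)$ are the norm-convergent sums $f=\sum_n\alpha_ne_n+\rho$, with $\sum_n|\alpha_n|^2/\delta_n<\infty$ and $\rho\in\cD$.
\item A sequence $g$ is of the form $g(k)=\ell(z^k)$, with $\ell\in\cH(b)^*$, if and only if $\nabla g\in\ell^2$ and $\sum_n\delta_n|\sum_k\hat e_n(k)g(k)|^2<\infty$. Here $\nabla g(k):=g(k)-g(k-1)$ and $g(-1):=0$. In this case $\ell(\rho)=\sum_kh(k)\nabla g(k)$.
\end{itemize}
For $k\in I_n$ we have
\[
\hat f(k)=\Phi(k)+h(k)-h(k+1),\qquad\text{where}\quad\Phi(k):=\alpha_nw_n^k+\alpha_{n+1}w_{n+1}^k.
\]

\subsection{Sufficiency in part (i)}
Suppose that $\sum_n\lambda_n^{-2/5}=\infty$ and that $\hat f(k)g(k)=0$ for all $k$. By Lemma~\ref{L:HB}, we must show that $\ell(f)=0$. For $K_n\le K\le2K_n$, summation by parts turns $\sum_{k\le K}\hat f(k)g(k)=0$ into
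\begin{multline*}
\sum_{j\le n}\alpha_j\ell(e_j)+\sum_{k\le K}h(k)\nabla g(k)\\
=h(K+1)g(K)+\alpha_n\sum_{K<k<N_{n+1}}w_n^kg(k)-\alpha_{n+1}\sum_{k=N_n}^Kw_{n+1}^kg(k).
\end{multline*}
The left side tends to $\ell(f)$. Since $|g(k)|\le C\sqrt{k+1}$, the second term on the right tends to $0$. So does the first, if $K$ is chosen to minimize $|h(K+1)|$. Thus, with $Z_n:=[N_n,2K_n]$,
\begin{equation}\label{E:flux}
|\ell(f)|\le|\alpha_{n+1}|\sum_{k\in Z_n}|g(k)|+o(1).
\end{equation}

Let $\eta_n:=\min\{1,\lambda_n^{-2/5}\}$, and consider the summable sequence
\[
E_n:=|\alpha_{n+1}|^2/\delta_{n+1}+\sum_{k\in I_n}\bigl(|h(k)|^2+|\nabla g(k)|^2\bigr).
\]
The indices with $\lambda_n>L_n$ contribute a finite amount to the divergent series $\sum_n\eta_n$. Hence there is a sequence of indices $n$ along which $\lambda_n\le L_n$ and $E_n/\eta_n\to0$. Fix such an $n$. We may suppose that $\alpha_{n+1}\ne0$.

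Put $T:=\eta_n/\delta_n$, and let $k_0\in[-\infty,\infty)$ satisfy $|\alpha_n|w_n^{k_0}=|\alpha_{n+1}|w_{n+1}^{k_0}$. One of the two terms of $\Phi$ dominates on each side of $k_0$. So, on each of the two \emph{sides} $Z_n\cap\{k\ge k_0+T\}$ and $Z_n\cap\{k\le k_0-T\}$, there is a unimodular constant $\omega$ such that $\operatorname{Re}(\omega\Phi)\ge c\eta_n|\alpha_{n+1}|$.

Split $\{k\in Z_n:g(k)\ne0\}$ into maximal intervals $J$, and put $\gamma_J:=\|\nabla g\|_{\ell^2(J)}$. Then
\[
\sum_{k\in J}|g(k)|\le|J|^{3/2}\gamma_J+|J|\,|g(\min J-1)|.
\]
The last term vanishes unless $\min J=N_n$. In that case its contribution to \eqref{E:flux} is at most $C|\alpha_{n+1}|K_nN_n^{1/2}\le C\lambda_nL_n\delta_n^{1/5}=o(1)$.

The intervals $J$ contained in $[k_0-2T,k_0+2T]$ contribute at most
\[
C|\alpha_{n+1}|T^{3/2}E_n^{1/2}\le C\lambda_n\eta_n^{3/2}E_n\le CE_n/\eta_n.
\]
Every other $J$ has a subinterval of length at least $|J|/8$ in one of the sides. On $J$ we have $\hat f=0$, that is, $h(k+1)-h(k)=\Phi(k)$. So $\operatorname{Re}(\omega h)$ increases by at least $c\eta_n|\alpha_{n+1}|$ at each step of the subinterval, and
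\[
\eta_n|\alpha_{n+1}|\,|J|^{3/2}\le C\|h\|_{\ell^2(J\cup\{\max J+1\})}.
\]
By the Cauchy--Schwarz inequality, these intervals also contribute at most $CE_n/\eta_n$. Hence $\ell(f)=0$.

\subsection{Necessity in part (i)}
Suppose that $\eta_n:=\lambda_n^{-2/5}$ is summable. Then $\delta_n^{1/5}\le\eta_n\le1$ and $\delta_{n+1}\ge\delta_n^3$. Put $\alpha_n:=(-1)^n(\eta_{n-1}\delta_n)^{1/2}$. We have $\delta_n^{-2/5}\le|\alpha_n/\alpha_{n+1}|\le\delta_n^{-6/5}$. So the expression for $\Phi$ on $I_n$ vanishes at a real point $k_n\asymp L_n/\delta_n$, with $k_n\le K_n$.

Let $T_n:=\lceil\eta_n/\delta_n\rceil$, and let $J_n$ be an interval of $T_n$ integers within distance $T_n$ of $k_n$. Then
\begin{equation}\label{E:zero}
\alpha_nw_n^k=-\alpha_{n+1}w_{n+1}^k(1+O(\eta_n))\qquad(k\in J_n).
\end{equation}
Put $\rho_n:=\sum_{k\in J_n}\Phi(k)(z^{k+T_n}-z^k)$. These polynomials are orthogonal in $\cD$, and
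\[
\|\rho_n\|_\cD\le C\eta_n|\alpha_{n+1}|T_n^{3/2}\le C\eta_n^{1/2}.
\]
Hence $f:=\sum_n(\alpha_ne_n+\rho_n)$ belongs to $\cH(b)$, and $\hat f=0$ on each $J_n$.

Let $u_n\ge0$ be a tent function supported in $J_n$, with sum $1$ and $\|\nabla u_n\|_{\ell^2}\le CT_n^{-3/2}$. Put $g:=\sum_nt_nu_n$ and $P_n:=\alpha_{n+1}t_n\sum_ku_n(k)w_{n+1}^k$. Choose the $t_n$ recursively so that $P_{n_1}=1$ and $\sum_k\hat e_n(k)g(k)=0$ for $n>n_1$. By \eqref{E:zero}, $P_n=P_{n-1}(1+O(\eta_n))$, so $P_n$ tends to a limit $P\ne0$. It follows that
\[
\|t_n\nabla u_n\|_{\ell^2}\le CT_n^{-3/2}/|\alpha_{n+1}|\le C\eta_n^{1/2},
\]
and so $g$ defines a bounded functional $\ell$. We have $\hat f(k)g(k)=0$ for all $k$, whereas
\[
\ell(f)=\lim_{N\to\infty}\ell\Bigl(\sum_{n\le N}(\alpha_ne_n+\rho_n)\Bigr)=-\lim_{N\to\infty}P_N\ne0.
\]
By Lemma~\ref{L:HB}, $f$ lies outside the closed span of its partial sums.

\subsection{Sufficiency in part (ii)}
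Let $V_n$ be the average of the $s_k$ with $K_n\le k<2K_n$, and let $m$ be its symbol. For $f=\sum_j\alpha_je_j+\rho$, we have
\[
V_nf=\sum_{j\le n}\alpha_je_j+\alpha_n(V_ne_n-e_n)+V_n\rho+\alpha_{n+1}V_ne_{n+1}.
\]
The second term tends to $0$ in $\cD$, because $w_n^{K_n}\le\delta_n^{10}$. The tail sums of the coefficients of $V_n\rho$ are
\[
m(k)h(k)+\sum_{j>k}\nabla m(j)h(j).
\]
The last sum vanishes for $k\ge2K_n$ and is $o(K_n^{-1/2})$ uniformly in $k$, so $V_n\rho\to\rho$ in $\cD$. Thus $V_nf-\alpha_{n+1}V_ne_{n+1}\to f$.

The tail sums for $V_ne_{n+1}$ are bounded by $2K_n$ and supported in $[0,2K_n]$. As $K_{n+1}\ge2K_n$, Schur's test gives
\[
\Bigl\|\sum_nt_n\alpha_{n+1}V_ne_{n+1}\Bigr\|_\cD^2\le C\sum_nt_n^2|\alpha_{n+1}|^2K_n^3\le C\sum_nt_n^2\Lambda_n^2\frac{|\alpha_{n+1}|^2}{\delta_{n+1}}.
\]
If $\sum_n1/\Lambda_n=\infty$, split the indices into consecutive finite blocks, on each of which $\sum\min\{1,1/\Lambda_n\}\ge1$. On each block choose $t_n\ge0$ with sum $1$ and $t_n\Lambda_n\le1$. The block averages $\sum t_nV_nf$ then converge to $f$, for every $f\in\cH(b)$.

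\subsection{Necessity in part (ii)}
Suppose that $\sum_n1/\Lambda_n<\infty$. Put $\alpha_n:=(\delta_n/\Lambda_{n-1})^{1/2}$, so that $\alpha_n\ge c\delta_n^{3/4}$. Given $n$, let $R:=\lfloor L_n/(60\delta_n)\rfloor$ and $t:=e^{-\sigma_nR}\le1/2$. Let $v$ be a tent function on $[R,2R]$ with sum $1$, and put
\[
u_n(k):=\frac{v(k-R)-tv(k)}{1-t},\qquad u_{n_1-1}:=0.
\]
Then $u_n$ is supported in $[R,3R]\subset I_n$, where $w_n^{-k}\le\delta_n^{-1/10}$. Moreover $|u_n|\le C/R$, $|\nabla u_n|\le C/R^2$, and
\[
\sum_ku_n(k)=1,\qquad\sum_ku_n(k)(w_n/w_{n+1})^k=0.
\]
For $\nu=0,1$, define
\[
f_\nu:=\sum_{n\equiv\nu\ (\mathrm{mod}\ 2)}\alpha_ne_n,\qquad
g_\nu(k):=\sum_{n\equiv\nu\ (\mathrm{mod}\ 2)}\frac{u_{n-1}(k)-u_n(k)}{\alpha_nw_n^k}.
\]
Then $\hat f_0g_0+\hat f_1g_1=\sum_n(u_{n-1}-u_n)=0$. We have $\nabla g_\nu\in\ell^2$, because
\[
\Bigl\|\nabla\frac{u_n}{\alpha_{n+1}w_{n+1}^k}\Bigr\|_{\ell^2}\le\frac{CR^{-3/2}}{\alpha_{n+1}}\le C\Lambda_n^{-1/2},\qquad
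\Bigl\|\nabla\frac{u_n}{\alpha_nw_n^k}\Bigr\|_{\ell^2}\le\frac{C\delta_n^{7/5}}{\alpha_n}\le C\delta_n^{1/2}.
\]
For $n\equiv\nu$, the sum $\sum_k\hat e_n(k)g_\nu(k)$ equals $0$, except that it equals $-1/\alpha_{n_1}$ if $n=n_1$. For the indices of the other parity, we have
\[
\delta_{n+1}^{1/2}\Bigl|\sum_k\hat e_{n+1}(k)g_\nu(k)\Bigr|\le C\delta_{n+1}^{1/2}\delta_n^{-1/10}/\alpha_n\le C\delta_n^{3/20}\qquad(n\equiv\nu).
\]
So $g_0,g_1$ define bounded functionals $\ell_0,\ell_1$, and $\ell_0(f_0)+\ell_1(f_1)=-1$. By Lemma~\ref{L:HB}, no method sums both $f_0$ and $f_1$. This completes the proof of Theorem~\ref{T:real}.\qed

\section{An open problem}

The methods in Theorems~\ref{T:finite} and \ref{T:infinite} come from the Hahn--Banach theorem, and we have not shown that they can be taken regular. Our constructions also depend on the zeros of $b$. Since the divergence of dilations can occur for outer symbols as well \cite{MR}, we are led to the following question.

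\begin{problem}
Do Theorems~\ref{T:finite} and \ref{T:infinite} remain true if $b$ is required to be outer, or if the summability methods are required to be regular?
\end{problem}

\end{document}
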